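# Itô's formula for symmetric Markov processes: non-smooth functions of several variables, a sharp integrability condition, and local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a symmetric Hunt process and let $u$ be locally in its Dirichlet space. Walsh proved an Itô formula for $F(u(X))$ when $F$ is a locally Lipschitz function of one variable, and in several variables under an extra continuity condition on $\nabla F$. We prove the formula for every locally Lipschitz $F:\mathbb R^d\to\mathbb R$, with no nondegeneracy assumption. More generally, we treat every continuous $F$ that maps its points of infinite slope to a null set. For such $F$, the formula holds as soon as its martingale terms have finite quadratic variation, and this happens exactly when $F(u)$ is locally in the Dirichlet space. We also prove that for real-valued $u$ the process $u(X)$ always has local times, which removes hypotheses of Bouleau and of Walsh.

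## 1. Introduction

Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(E;m)$, with Hunt process $X$, lifetime $\zeta$ and Lévy system $(N,H)$. Jumps and killing are allowed. Elements of $\mathcal F$ are taken Borel and quasi-continuous, and $\mathcal F_b$ denotes the bounded ones. Unless a measure is named, "a.s." means $\mathbb P_x$-a.s. for quasi-every (q.e.) $x$.

A *nest* is an increasing sequence of compact sets $D_k$ whose exit times $\tau_{D_k}$ increase to $\zeta$ a.s. A Borel function $v$ is in $\mathcal F_{\rm loc}$ if $v=v_k$ on $D_k$ for some nest and some $v_k\in\mathcal F_b$. By [CFKZ, Lemma 3.1], this is the space used in [W].

We write $M^{v,c}$ for the continuous martingale part of $v(X)$. The Revuz measure of $\langle M^{v,c},M^{w,c}\rangle$ is $\mu_{v,w}$, and $\mu_v=\mu_{v,v}$. We put $\varphi*M=\int_0^\cdot\varphi(X_{s-})\cdot dM_s$. Nakao's operator is denoted by $\Gamma$.

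### 1.1 Previous results

Itô's formula for $F(u(X))$ with $F\in C^2$ is due to Nakao [N], Chen, Fitzsimmons, Kuwae and Zhang [CFKZ], and Kuwae [K]. It was later extended to non-symmetric forms and semi-Dirichlet forms [W2, CMS]. For general symmetric $X$ and rough $F$, the best results I know are the following.

* **One variable.** Bouleau [Bo, Theorem 5] identified $M^{F(u),c}$ for Lipschitz $F$. Walsh [W, Theorem 1.2] obtained the full formula for locally Lipschitz $F$.
* **Several variables.** Walsh [W, Proposition 6.2] needs $F$ to be locally Lipschitz and, in addition,
$$\lim_{h\to0}\int\big(\partial_iF(u_k+h)-\partial_iF(u_k)\big)^2\,d\mu_{u^i_k}=0\quad\text{for all }i,k. \tag{W}$$
* **Local times.** Walsh [W, §5] constructs local times of $u(X)$ when $\Gamma(M^{u,c})$ has bounded variation. Bouleau [Bo, §III] obtains occupation densities under two assumptions: $m$ is a reference measure, and the disintegration of $\mu_u$ along the level sets of $u$ charges no polar set (his hypothesis (29)). See [Be] for other classes of Dirichlet processes.

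For Brownian motion and some other nondegenerate processes, Sobolev functions $F$ are allowed; see [FPS, FP], and [AC] for a recent pathwise version. For $d\ge2$, those results neither contain nor are contained in ours.

### 1.2 New results

Fix $u=(u^1,\dots,u^d)\in\mathcal F_{\rm loc}^d$ and put $Y=u(X)$. Let
$$\mu=\sum_i\mu_{u^i},\qquad \gamma=(d\mu_{u^i,u^j}/d\mu)_{i,j}.$$
The matrix $\gamma$ is positive semidefinite with trace one. Choose a Borel function $0<\rho\le1$ in $L^1(\mu)$. Define a measure $\nu$, a matrix field $\bar\gamma$ and a field of subspaces $V$ on $\mathbb R^d$ by
$$\nu=u_*(\rho\mu),\qquad \bar\gamma\,\nu=u_*(\rho\gamma\mu),\qquad V(z)=\operatorname{Ran}\bar\gamma(z).$$
For Borel $\varphi:\mathbb R^d\to\mathbb R^d$ we have $\int\varphi^{\mathsf T}\bar\gamma\varphi\,d\nu=\int\rho\,\varphi(u)^{\mathsf T}\gamma\,\varphi(u)\,d\mu$. It follows that $V$ is the smallest Borel field of subspaces such that
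$$\operatorname{Ran}\gamma(x)\subset V(u(x))\quad\text{for $\mu$-a.e. }x. \tag{1}$$
In particular, neither $V$ nor the null sets of $\nu$ depend on $\rho$.

For $F:\mathbb R^d\to\mathbb R$ let
$$S_F=\Big\{z:\ \limsup_{y\to z}\frac{|F(y)-F(z)|}{|y-z|}=\infty\Big\}.$$
Let $\mathcal S$ be the class of continuous $F$ such that $F(S_F)$ is Lebesgue-null in $\mathbb R$. It contains:

* all locally Lipschitz functions;
* all everywhere differentiable functions;
* all functions $\operatorname{dist}(\cdot,K)^\alpha$ with $K\neq\emptyset$ and $\alpha>0$;
* for $d=1$, all locally absolutely continuous functions, since they are differentiable a.e. and map null sets to null sets.

Put $\Delta_s=F(Y_s)-F(Y_{s-})$ and, as in [W],
$$A^\varepsilon_t=\int_0^t\!\int_{\{y\in E:\ \varepsilon<|u(y)-Y_s|<1\}}\big(F(u(y))-F(Y_s)\big)N(X_s,dy)\,dH_s,$$
$$M^\varepsilon_t=\sum_{s\le t}\Delta_s1_{\{\varepsilon<|Y_s-Y_{s-}|<1\}}-A^\varepsilon_t .$$
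For Borel $f:\mathbb R^d\to\mathbb R^d$ we write
$$\int f(z)\cdot d_z\Gamma^z_t(u):=\Gamma_t\big(f(u)*M^{u,c}\big)$$
whenever the stochastic integral exists. For locally bounded $f$, this is Walsh's integral over levels, $\sum_i\int f_i(z)\,d_z\Gamma_t^z(u^i)$; see [W, Theorem 3.3 and Lemma 6.1].

**Theorem 1.** *Let $d\ge1$, $u\in\mathcal F_{\rm loc}^d$ and $F\in\mathcal S$.*

**(i)** *At $\nu$-a.e. $z\notin S_F$ there is a unique $f(z)\in V(z)$ such that*
$$F(z+\xi)=F(z)+f(z)\cdot\xi+o(|\xi|)\qquad(\xi\in V(z),\ \xi\to0).$$
*Let $f=\nabla_uF$ be a Borel version, equal to $0$ on $S_F$, and put $q_F=f(u)^{\mathsf T}\gamma f(u)$.*

**(ii)** *$F(u)\in\mathcal F_{\rm loc}$ if and only if, a.s.,*
$$\sum_i\int_0^tq_F(X_s)\,d\langle M^{u^i,c}\rangle_s+\sum_{s\le t}\Delta_s^2<\infty\quad\text{for all }t<\zeta. \tag{Q}$$

**(iii)** *Assume* (Q). *Along some sequence $\varepsilon_n\downarrow0$, the limits $M^j=\lim M^{\varepsilon_n}$ and $A=\lim A^{\varepsilon_n}$ exist a.s., locally uniformly on $[0,\zeta)$. Almost surely, for all $t<\zeta$,*
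$$\begin{aligned}F(Y_t)-F(Y_0)={}&\int_0^tf(Y_{s-})\cdot dM^{u,c}_s+M^j_t+\int f(z)\cdot d_z\Gamma^z_t(u)+A_t\\&+\sum_{s\le t}\Delta_s1_{\{|Y_s-Y_{s-}|\ge1\}}.\end{aligned}\tag{2}$$
*The first two terms on the right are martingale additive functionals locally of finite energy. The next two are continuous additive functionals locally of zero energy.*

**(iv)** *If $F$ is locally Lipschitz, then* (Q) *holds and $(\varepsilon_n)$ can be chosen independently of $F$. If also $u\in\mathcal F^d$ and $F(0)=0$, then* (2) *extends to all $t\ge0$: put $Y_t=0$ for $t\geq\zeta$, freeze each term on the right at its left limit at $\zeta$, and subtract $F(Y_{\zeta-})1_{\{t\ge\zeta\}}$.*

Walsh's main theorem is the case $d=1$ of (iv). For $d\ge2$, part (iv) removes condition (W).

Condition (Q) cannot be weakened. Its first term must be finite for the stochastic integral in (2) to exist, and its second term must be finite for $M^j$ to be a local martingale. Section 7 shows that the hypothesis $F\in\mathcal S$ cannot be dropped.

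**Theorem 2.** *Let $u\in\mathcal F_{\rm loc}$ be real-valued.*

**(i)** *There is a kernel $(\mu^a)_{a\in\mathbb R}$ of smooth measures, with $\mu^a$ carried by $\{u=a\}$, such that $\mu_u=\int\mu^a\,da$.*

**(ii)** *Almost surely, for Lebesgue-a.e. $a$, the limit*
$$L^a_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t1_{\{|Y_s-a|<\varepsilon\}}\,d\langle M^{u,c}\rangle_s$$
*exists locally uniformly in $t<\zeta$, and*
$$\int_0^t\varphi(Y_s)\,d\langle M^{u,c}\rangle_s=\int\varphi(a)L^a_t\,da\quad\text{for all }t<\zeta\text{ and all Borel }\varphi\ge0.$$

**(iii)** *For a.e. $a$, the process $L^a$ coincides $\mathbb P_m$-a.e. on $[0,\zeta)$ with the positive continuous additive functional (PCAF) whose Revuz measure is $\mu^a$.*

Thus Bouleau's hypothesis (29) always holds, and neither a reference measure nor Walsh's bounded variation assumption is needed.

For $d=1$ we have $V=\mathbb R$ and $\nu\ll da$. The two theorems therefore give the following.

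**Corollary 3.** *Let $u\in\mathcal F_{\rm loc}$ and let $F:\mathbb R\to\mathbb R$ be locally absolutely continuous. Then $F(u)\in\mathcal F_{\rm loc}$ if and only if, a.s.,*
$$\int F'(a)^2L^a_t\,da+\sum_{s\le t}\Delta_s^2<\infty\quad\text{for all }t<\zeta.$$
*In that case* (2) *holds with $f=F'$.*

### 1.3 Sources of the ideas

Eriksson-Bique and Murugan [EM] observed that, for strongly local forms, $u_*\mu_{u,h}$ is a normal current when $h$ is in the domain of the generator. They used this to prove the Bouleau–Hirsch conjecture. Alberti and Marchese [AM] showed that Lipschitz functions are differentiable along normal currents. We combine these ideas, and we handle jumps by routing them through an extra dimension, a variant of a device of Smirnov [Sm].

Tangential chain rules for Sobolev and BV maps go back to Ambrosio and Dal Maso [AD]; see [BG] for RCD spaces. The envelope argument in Proposition 8 is Malý's [M]. For $d=1$, the class $\mathcal S$ comes from the Bary–Menchoff theory of superpositions, and Theorem 1(ii) is modelled on de la Vallée Poussin's criterion for the absolute continuity of a composition; see [Sa] for background. Section 6 uses the classical fact that a signed measure in the dual of a Sobolev space charges no polar set (cf. [BB]).

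## 2. Standard facts

Facts without another reference are in [FOT].

**Nests and smooth measures.** The termwise intersection of two nests is a nest. Each $v\in\mathcal F_{\rm loc}$ is continuous on the sets of some nest. The space $\mathcal F_{\rm loc}$ is an algebra containing the constants, and it is stable under locally Lipschitz functions of several variables.

Write $\mathcal F_D$ for the elements of $\mathcal F$ that vanish off $D$. If $(D_k)$ is a nest, then $E\setminus\bigcup D_k$ has zero capacity and $\bigcup_k\mathcal F_{D_k}$ is dense in $\mathcal F$. We need the following consequence.

**(F1)** *For every nest $(D_k)$ there are a nest $(D'_l)$ and functions $g_l\in\bigcup_k\mathcal F_{D_k}$ with $0\le g_l\le1$ and $g_l=1$ on $D'_l$.*

To see this, approximate a strictly positive $\varphi\in\mathcal F$ by $\varphi_n\in\bigcup_k\mathcal F_{D_k}$. A subsequence converges uniformly on the sets of a nest $(D'_l)$ on which $\varphi$ is continuous. Take $g_l=(c_l\varphi_{n_l})^+\wedge1$ with $c_l$ and $n_l$ large.

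A measure is *smooth* if it charges no set of zero capacity and is finite on the sets of some nest. The Revuz correspondence gives:

**(F2)** *Let $B$ be a PCAF with Revuz measure $\lambda$, and let $\varphi:E\to[0,\infty]$ be Borel. Then $\varphi\lambda$ is smooth if and only if, a.s., $\int_0^t\varphi(X_s)\,dB_s<\infty$ for all $t<\zeta$.*

**Energy measures.** Let $\nu_H$ be the Revuz measure of $H$ and let $\kappa$ be the killing measure. The measure $J(dx,dy)=N(x,dy)\nu_H(dx)$ on $E\times E$ is symmetric. With $\delta v(x,y)=v(y)-v(x)$,
$$\mathcal E(v,w)=\tfrac12\mu_{v,w}(E)+\tfrac12\int\delta v\,\delta w\,dJ+\int vw\,d\kappa. \tag{3}$$
Put $\mathcal E_1(v)=\mathcal E(v,v)+\|v\|_2^2$. A sequence that is $\mathcal E_1$-bounded and converges in $L^2(m)$ converges weakly in $\mathcal F$.

**(F3)** *For $u\in\mathcal F_b^d$ and $\phi\in C^1$ with $\phi(0)=0$, we have $M^{\phi(u),c}=\nabla\phi(u)*M^{u,c}$* [FOT, Theorem 5.6.2].

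**(F4)** *For $v\in\mathcal F_{\rm loc}$, the measure $v_*\mu_v$ is absolutely continuous* [Bo, Corollary 6]. *In particular, $1_{\{v=w\}}*M^{v,c}=1_{\{v=w\}}*M^{w,c}$ for $v,w\in\mathcal F_{\rm loc}$.*

**Nakao's operator.** Let $(\mathcal M,e)$ be the Hilbert space of martingale additive functionals of finite energy. For $v\in\mathcal F$, let $v(X_t)-v(X_0)=M^v_t+N^v_t$ be Fukushima's decomposition, and let $M^{v,\kappa}$ be the killing part of $M^v$. For $Z\in\mathcal M$ one defines $\Gamma(Z)=N^w-\int_0^\cdot w(X_s)\,ds$, where $w\in\mathcal F$ solves
$$\mathcal E_1(w,h)=\tfrac12\mu_{\langle M^h+M^{h,\kappa},Z\rangle}(E)\qquad(h\in\mathcal F). \tag{4}$$
The map $\Gamma$ is linear, its values are continuous and of zero energy, and $\Gamma(M^v)=N^v$ [N].

**(F5)** *If $e(Z^n-Z)=O(16^{-n})$, then a.s. $Z^n\to Z$ and $\Gamma(Z^n)\to\Gamma(Z)$ locally uniformly on $[0,\infty)$* [W, Theorem 2.5].

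**(F6)** *If $D$ is closed and $Z\in\mathcal M$ is continuous and vanishes on $[0,\tau_D)$, then $\Gamma(Z)$ vanishes on $[0,\tau_D)$* [W, proof of Lemma 2.2].

**(F7)** *Suppose the right side of* (4) *equals $\int h\,d\lambda$ for all $h\in\mathcal F_b$, where $\lambda$ is a difference of smooth measures. Then $-\Gamma(Z)$ is the continuous additive functional of bounded variation with Revuz measure $\lambda$* [FOT, Theorem 5.4.2].

Finally, let $u\in\mathcal F^d_{\rm loc}$, and let $\varphi:E\to\mathbb R^d$ be Borel with $(\varphi^{\mathsf T}\gamma\varphi)\mu$ smooth. Choose a nest on whose sets this measure is finite and $u=u_k\in\mathcal F_b^d$. The vector integrals $Z^k=(1_{D_k}\varphi)*M^{u_k,c}$ are defined in $\mathcal M$ by truncating $\varphi$, and
$$2e(Z^k)=\int_{D_k}\varphi^{\mathsf T}\gamma\varphi\,d\mu.$$
On $[0,\tau_{D_k})$ we set $\varphi*M^{u,c}=Z^k$ and $\Gamma(\varphi*M^{u,c})=\Gamma(Z^k)$. This is consistent by (F6).

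## 3. The chain rule

Let $\mathcal L$ be the $L^2$-generator. Its domain $D(\mathcal L)$ is dense in $\mathcal F$. Both theorems rest on the following identity.

**Lemma 4.** *Fix $h\in D(\mathcal L)$. For each $g\in\mathcal F_b$ there is a finite signed measure $\lambda_g$ on $E$, of total variation at most $c_h\mathcal E_1(g)^{1/2}$, such that for all $v\in\mathcal F_b$,*
$$\int g\,d\mu_{v,h}+\int g(x)\,\delta v\,\delta h\,J(dx,dy)+\int v\,d\lambda_g=0. \tag{5}$$

*Proof.* Expand $\mathcal E(gv,h)=-\int gv\,\mathcal Lh\,dm$ using (3) and the product rules
$$\mu_{gv,h}=g\mu_{v,h}+v\mu_{g,h},\qquad \delta(gv)=g(x)\delta v+v(y)\delta g.$$
This gives (5) with
$$\lambda_g(dy)=\mu_{g,h}(dy)+\int_{x\in E}\delta g\,\delta h\,J(dx,dy)+2gh\,\kappa(dy)+2g\,\mathcal Lh\,m(dy).$$
The bound follows from the Cauchy–Schwarz inequality. ∎

A *solenoid* is a finite $\mathbb R^{d+1}$-valued measure $\widetilde T$ on $\mathbb R^{d+1}$ such that $\int\nabla\Psi\cdot d\widetilde T=0$ for all $\Psi\in C_c^\infty$. Let $\mathcal T_0$ be the set of $\mathbb R^d$-valued measures $T$ on $\mathbb R^d$ such that $(T,0)$ is the restriction of a solenoid to the hyperplane $\mathbb R^d\times\{0\}$. Let $\mathcal T$ be the closure of $\mathcal T_0$ in total variation.

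**Lemma 5.** *For $u\in\mathcal F_{\rm loc}^d$ and $\xi\in\mathbb R^d$, the measure $(\bar\gamma\xi)\nu$ belongs to $\mathcal T$.*

*Proof.* For $p,q\in\mathbb R^d$ consider the arc
$$c(s)=\big((1-s)p+sq,\ s(1-s)|q-p|\big),\qquad0\le s\le1.$$
Let $[p,q]$ be the image under $c$ of the vector measure $\dot c(s)\,ds$. It has mass at most $\sqrt2|q-p|$, it does not charge the hyperplane, and
$$\int\nabla\Psi\cdot d[p,q]=\Psi(q,0)-\Psi(p,0).$$

Suppose first that $u\in\mathcal F_b^d$, $g\in\mathcal F_b$ and $h\in D(\mathcal L)$. Put $\mu_{u,h}=(\mu_{u^i,h})_i$ and $T=u_*(g\mu_{u,h})$. Define
$$\widetilde T=(T,0)+\int[u(x),u(y)]\,g(x)\,\delta h\,J(dx,dy)+\int[0,u(y)]\,\lambda_g(dy).$$
This is a finite measure, because $u$ and $g$ are bounded and $\int|\delta u||\delta h|\,dJ<\infty$. Identity (5) with $v=\Psi(u,0)-\Psi(0,0)$, together with (F3), says exactly that $\int\nabla\Psi\cdot d\widetilde T=0$. Hence $T\in\mathcal T_0$.

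The total variation of $u_*(g\mu_{u,h})$ is at most
$$\int|g|\,d|\mu_{u,h}|\le\|g\|_\infty\,\mu(E)^{1/2}\mu_h(E)^{1/2}.$$
Use first the density of $D(\mathcal L)$ in $\mathcal F$, and then the density of $\mathcal F\cap C_c(E)$ in $L^1(|\mu_{u,h}|)$. It follows that $u_*(g\mu_{u,h})\in\mathcal T$ for all $h\in\mathcal F$ and all bounded Borel $g$.

For general $u$, the measure $(\bar\gamma\xi)\nu$ is the total variation limit of $(u_k)_*(\rho1_{D_k}\mu_{u_k,\,\xi\cdot u_k})$. ∎

Write $\partial_wF(z)=\lim_{r\to0}(F(z+rw)-F(z))/r$ when the limit exists.

**Lemma 6.** *Let $\sigma$ be a finite measure on $\mathbb R^d$, and let $b\in L^1(\sigma;\mathbb R^d)$ with $b\sigma\in\mathcal T$. Let $F_n\in C^1$ have Lipschitz constants at most $L$ and converge uniformly to $F$. Then $\partial_{b(z)}F(z)$ exists for $\sigma$-a.e. $z$, and for every bounded Borel $\varphi$,*
$$\int\varphi\,\nabla F_n\cdot b\,d\sigma\longrightarrow\int\varphi\,\partial_bF\,d\sigma .$$

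*Proof.* Since $\partial_wF$ is homogeneous in $w$, both assertions depend only on $T=b\sigma$.

Suppose that $T\in\mathcal T_0$, with solenoid $\widetilde T=\tilde b\,|\widetilde T|$. We use the superposition principle ([Sm], or [AGS, Theorem 8.2.1] applied to the stationary solution $|\widetilde T|$ of the continuity equation). It gives a finite measure $\Pi$ on $1$-Lipschitz curves $c:[0,1]\to\mathbb R^{d+1}$ satisfying $\dot c=\tilde b(c)$ a.e., such that
$$\int\psi\,d|\widetilde T|=\iint_0^1\psi(c(s))\,ds\,\Pi(dc)\qquad\text{for all Borel }\psi\ge0.$$
Extend $F$ and $F_n$ independently of the last coordinate, and extend $\varphi$ by zero off the hyperplane.

Both $c$ and $F\circ c$ are differentiable at a.e. $s$. Since $F$ is Lipschitz, at such $s$ the derivative $\partial_{\dot c(s)}F(c(s))$ exists and equals $(F\circ c)'(s)$. So the Borel set where $\partial_{\tilde b}F$ does not exist is $|\widetilde T|$-null. For each $c$ we also have $(F_n\circ c)'\to(F\circ c)'$ weak-$*$ in $L^\infty(0,1)$. Test against $\varphi\circ c$ and integrate with respect to $\Pi$. Dominated convergence gives the second assertion.

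For general $T$, take $T_l\in\mathcal T_0$ converging to $T$. We may take $\sigma$ to dominate all these measures, so that $T_l=b_l\sigma$. Along a subsequence, $b_l\to b$ in $L^1(\sigma)$ and $\sigma$-a.e. The difference quotients of $F$, or of $F_n$, in the directions $b_l$ and $b$ differ by at most $L|b_l-b|$. Both assertions therefore pass to the limit. ∎

**Proposition 7.** *Let $u\in\mathcal F^d_{\rm loc}$ and let $F$ be Lipschitz. Then $F$ is differentiable along $V(z)$ at $\nu$-a.e. $z$, and $M^{F(u),c}=(\nabla_uF)(u)*M^{u,c}$.*

*Proof.* We may assume $F(0)=0$. Let $F_n$ be mollifications of $F$, normalised so that $F_n(0)=0$. Along a subsequence, $\nabla F_n$ converges weak-$*$ in $L^\infty(\nu;\mathbb R^d)$ to a bounded Borel field $p$. By Lemmas 5 and 6, for $\nu$-a.e. $z$,
$$\partial_{\bar\gamma(z)\xi}F(z)=p(z)\cdot\bar\gamma(z)\xi\qquad\text{for all }\xi\in\mathbb Q^d.$$
At such $z$, the functions $w\mapsto(F(z+rw)-F(z))/r$ are equi-Lipschitz and converge to $p(z)\cdot w$ on a dense subset of $V(z)$. They therefore converge uniformly on the unit sphere of $V(z)$. Thus $F$ is differentiable along $V(z)$, and $\nabla_uF(z)$ is the orthogonal projection of $p(z)$ onto $V(z)$.

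Let $u=u_k\in\mathcal F_b^d$ on $D_k$. By (F3),
$$1_{D_k}*M^{F_n(u_k),c}=\big(1_{D_k}\nabla F_n(u)\big)*M^{u_k,c}.$$
On the left, $F_n(u_k)\to F(u_k)$ weakly in $\mathcal F$. On the right, $\nabla F_n\to p$ weakly in $L^2(u_*(1_{D_k}\mu))$, since this measure is finite and absolutely continuous with respect to $\nu$. Each side is a bounded linear function, with values in $\mathcal M$, of the weakly convergent sequence. Passing to the limit gives $M^{F(u),c}=p(u)*M^{u,c}$. By (1), we may replace $p$ by its projection onto $V$. ∎

**Proposition 8.** *Theorem 1(i) holds. If $F\in\mathcal S$ and $v=F(u)\in\mathcal F_{\rm loc}$, then $\mu_v=q_F\mu$ and $M^{v,c}=f(u)*M^{u,c}$.*

*Proof.* For $n\in\mathbb N$ and an open ball $B$ with rational centre and radius, let
$$P=\{z\in B:\ |F(y)-F(z)|\le n|y-z|\text{ for all }y\in B\}.$$
These countably many Borel sets have union $\mathbb R^d\setminus S_F$. Fix a nonempty one and put
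$$F^+(y)=\inf_{z\in P}\big(F(z)+n|y-z|\big),\qquad F^-(y)=\sup_{z\in P}\big(F(z)-n|y-z|\big).$$
These functions are Lipschitz, and $F^-\le F\le F^+$ on $B$, with equality on $P$.

By Proposition 7, both are differentiable along $V(z)$ at $\nu$-a.e. $z\in P$. Their derivatives agree there, because $F^+-F^-$ has a local minimum at $z$. Being squeezed between them, $F$ has the same derivative along $V(z)$. This proves (i), with $f=\nabla_uF^+$ $\nu$-a.e. on $P$.

Now let $v=F(u)\in\mathcal F_{\rm loc}$. On $u^{-1}(P)$ we have $v=F^+(u)$. By (F4) and Proposition 7,
$$1_P(u)*M^{v,c}=(1_Pf)(u)*M^{u,c}.$$
The same identity holds with $S_F$ in place of $P$, because both sides vanish. Indeed, $f=0$ on $S_F$, while on $u^{-1}(S_F)$ the function $v$ takes values in a null set, so that $\mu_v(u^{-1}(S_F))=0$ by (F4).

These countably many identities give $\mu_v=q_F\mu$. Hence $f(u)*M^{u,c}$ exists, and its difference from $M^{v,c}$ has zero bracket. ∎

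## 4. Proof of Theorem 1(ii)

For a scalar or vector Borel function $v$, and for $F\in\mathcal S$, put
$$j_v(dx)=\int_{y\in E}(1\wedge|\delta v|^2)\,J(dx,dy),\qquad \eta_F=q_F\mu+j_{F(u)}.$$

**Lemma 9.** *Condition* (Q) *holds if and only if $\eta_F$ is smooth. For $v\in\mathcal F_{\rm loc}$, the measure $j_v$ is smooth.*

*Proof.* Let $v$ be Borel and $\beta=1\wedge|\delta v|^2$. Consider the increasing processes
$$\sum_{s\le t,\ s<\zeta}\beta(X_{s-},X_s)\qquad\text{and}\qquad\int_0^t\!\int_E\beta(X_s,y)N(X_s,dy)\,dH_s .$$
By the Lévy system formula, they have the same expectation at every stopping time. Each is at most $n+1$ at the time it first exceeds $n$. Stopping at these times shows that, for each $t$, a.s. one of them is finite exactly when the other is.

By (F2), $j_v$ is therefore smooth if and only if a.s. $\sum_{s\le t}|\delta v(X_{s-},X_s)|^2<\infty$ for all $t<\zeta$. Applying (F2) also to $q_F\mu$ proves the first claim. For $v\in\mathcal F_{\rm loc}$ and $t<\tau_{D_k}$, the sum is at most $[M^{v_k}]_t<\infty$. ∎

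If $F(u)\in\mathcal F_{\rm loc}$, then Proposition 8 and Lemma 9 give (Q). The converse needs two more lemmas.

**Lemma 10.** *Let $v$ be Borel and continuous on the sets of a nest. Suppose that $v_n\in\mathcal F_{\rm loc}$ converge to $v$ pointwise, and that $\mu_{v_n}+j_{v_n}\le\eta$ for a single smooth measure $\eta$. Then $v\in\mathcal F_{\rm loc}$.*

*Proof.* Choose a nest on whose sets $v$ is bounded and $\eta$ is finite. Let $D$ be one of its sets, with $|v|\le C$ on $D$ and $C\ge1$. Let $g\in\mathcal F_D$ with $0\le g\le1$. The function $gv$ is quasi-continuous, so by (F1) it suffices to prove $gv\in\mathcal F$. Truncation decreases $\mu_{v_n}$ and $j_{v_n}$, so we may assume that $|v_n|\le C$ and that $v_n\to v$ on $D$.

Fix $n$ and put $w=v_n$. Choose $e_l\to g$ in $\mathcal F$ such that each $e_l$ vanishes off a set of a nest defining $w$. Put $g_l=e_l^+\wedge g$. Then $g_lw\in\mathcal F$, $g_l\to g$ in $L^2(m)$, and $\mathcal E_1(g_l)\le\mathcal E_1(e_l)+\mathcal E_1(g)$. We have
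$$\mu_{g_lw}\le2C^2\mu_{g_l}+2g_l^2\mu_w,\qquad|\delta(g_lw)|\le C|\delta g_l|+g_l(x)|\delta w|,$$
and $|\delta w|^2\le4C^2(1\wedge|\delta w|^2)$. By (3),
$$\mathcal E_1(g_lw)\le2C^2\mathcal E_1(g_l)+4C^2\eta(D).$$
Letting $l\to\infty$ gives $gv_n\in\mathcal F$ and $\mathcal E_1(gv_n)\le4C^2(\mathcal E_1(g)+\eta(D))$. Since $gv_n\to gv$ in $L^2(m)$, we conclude that $gv\in\mathcal F$. ∎

Put $\eta_0=\mu+j_u$. This measure is smooth, since $j_u\le\sum_ij_{u^i}$.

**Lemma 11.** *Let $F\in\mathcal S$ and $c\ge1$, and let $G$ satisfy $S_G=\emptyset$. Suppose that $G$ is $c$-Lipschitz near each point of $S_F$, and that*
$$|G(y)-G(z)|\le|F(y)-F(z)|+c|y-z|\qquad\text{for all }y,z.$$
*Then $\eta_G\le2\eta_F+2c^2\eta_0$.*

*Proof.* The bound $j_{G(u)}\le2j_{F(u)}+2c^2j_u$ is immediate. By Theorem 1(i), for $\nu$-a.e. $z$ and all $\xi\in V(z)$,
$$|\nabla_uG(z)\cdot\xi|\le|\nabla_uF(z)\cdot\xi|+c|\xi|.$$
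Write $\gamma(x)=\sum_l\xi_l\xi_l^{\mathsf T}$ with $\xi_l\in\operatorname{Ran}\gamma(x)$ and $\sum_l|\xi_l|^2=1$. By (1), $q_G\le2q_F+2c^2$ holds $\mu$-a.e. ∎

We now prove that $F(u)\in\mathcal F_{\rm loc}$ whenever $\eta_F$ is smooth.

**Step 1: $F$ has compact support and $S_F=\emptyset$.** Let $O$ be the set of $z\in\mathbb R^d$ for which there is a compactly supported Lipschitz $\psi\ge0$ with $\psi(z)>0$ and $(\psi F)(u)\in\mathcal F_{\rm loc}$. The set $O$ is open, and
$$(\chi F)(u)\in\mathcal F_{\rm loc}\quad\text{for every Lipschitz $\chi$ with compact support in }O. \tag{6}$$
Indeed, some finite sum $\psi$ of such functions is positive on $\operatorname{supp}\chi$, and $\chi F=(\chi/\psi)\,\psi F$ with $\chi/\psi$ Lipschitz. So it suffices to show that the closed set $K=\mathbb R^d\setminus O$ is empty.

Suppose it is not. Since $F$ is bounded and $S_F=\emptyset$, the closed sets
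$$P_n=\{z:\ |F(y)-F(z)|\le n|y-z|\text{ for all }y\}$$
cover $\mathbb R^d$. By Baire's theorem there are an integer $n$, a point $z_0\in K$ and an open ball $B\ni z_0$ with $K\cap B\subset P_n$.

Let $\widetilde F$ be a Lipschitz extension of $F|_{P_n}$. Let $0\le\psi\le1$ be Lipschitz, with compact support in $B$ and $\psi(z_0)=1$. Then $W=\psi(F-\widetilde F)$ vanishes on $K$. Put
$$W_\varepsilon=\phi_\varepsilon\circ W,\qquad\phi_\varepsilon(r)=\operatorname{sgn}(r)(|r|-\varepsilon)^+.$$

The set $\{|W|\ge\varepsilon\}$ is a compact subset of $O$. Choose a Lipschitz function $0\le\chi\le1$ with compact support in $O$ that equals $1$ on this set. Then $W_\varepsilon=\phi_\varepsilon\circ(\chi W)$, so $W_\varepsilon(u)\in\mathcal F_{\rm loc}$ by (6).

Moreover, for a constant $c\geq1$ independent of $\varepsilon$,
$$|W_\varepsilon(y)-W_\varepsilon(z)|\le|W(y)-W(z)|\le|F(y)-F(z)|+c|y-z|.$$
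In particular $S_{W_\varepsilon}=\emptyset$. By Proposition 8 and Lemma 11,
$$\mu_{W_\varepsilon(u)}+j_{W_\varepsilon(u)}=\eta_{W_\varepsilon}\le2\eta_F+2c^2\eta_0.$$
Letting $\varepsilon\to0$, Lemma 10 gives $W(u)\in\mathcal F_{\rm loc}$. Hence $(\psi F)(u)=W(u)+(\psi\widetilde F)(u)\in\mathcal F_{\rm loc}$. This means $z_0\in O$, a contradiction.

**Step 2: general $F\in\mathcal S$.** Choose open sets $U_n\supset F(S_F)$ of Lebesgue measure less than $1/n$. Put
$$\phi_n(r)=\int_0^r1_{[-n,n]\setminus U_n}(s)\,ds,\qquad\psi_n(z)=1\wedge(2-|z|/n)^+,\qquad G_n=\psi_n\cdot(\phi_n\circ F).$$
Since $F$ is continuous, $\phi_n\circ F$ is constant near each point of $S_F$. Also, $\phi_n$ is $1$-Lipschitz and bounded by $n$, and $\psi_n$ is $(1/n)$-Lipschitz. So $G_n$ has compact support, $S_{G_n}=\emptyset$, and Lemma 11 applies with $c=1$:
$$\eta_{G_n}\le2\eta_F+2\eta_0.$$
By Step 1, $G_n(u)\in\mathcal F_{\rm loc}$. By Proposition 8, $\mu_{G_n(u)}+j_{G_n(u)}=\eta_{G_n}$. Since $G_n\to F$ pointwise, Lemma 10 gives $F(u)\in\mathcal F_{\rm loc}$. ∎

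## 5. Proof of Theorem 1(iii) and (iv)

For $\beta\in L^1(J)\cap L^2(J)$ vanishing on the diagonal, put
$$\Sigma^\beta_t=\sum_{s\le t,\ s<\zeta}\beta(X_{s-},X_s),\qquad C^\beta_t=\int_0^t\!\int_E\beta(X_s,y)N(X_s,dy)\,dH_s,$$
and $M[\beta]=\Sigma^\beta-C^\beta$. Then $e(M[\beta])=\frac12\int\beta^2\,dJ$, so $M[\cdot]$ extends by continuity to $L^2(J)$. For $w\in\mathcal F$ we have $M^w=M^{w,c}+M[\delta w]+M^{w,\kappa}$. Put
$$I[\beta]=M[\beta]+\Gamma(M[\beta]).$$

**Lemma 12.** *Let $\beta\in L^2(J)$ be antisymmetric, and let $w\in\mathcal F$.*

(a) *If $\beta\in L^1(J)$, then $\Gamma(M[\beta])=C^\beta$, and so $I[\beta]=\Sigma^\beta$.*

(b) *If $D$ is compact and $\beta=0$ on $D\times D$, then $I[\beta]=0$ on $[0,\tau_D)$.*

(c) *On $[0,\zeta)$ we have $w(X)-w(X_0)=M^{w,c}+\Gamma(M^{w,c})+I[\delta w]$.*

*Proof.* (a) For $Z=M[\beta]$ and $h\in\mathcal F_b$, the right side of (4) equals
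$$\tfrac12\int\delta h\,\beta\,dJ=-\int h(x)\beta(x,y)\,J(dx,dy).$$
Apply (F7).

(b) By (a) and (F5), $I[\beta]$ is the limit of $\Sigma^{\beta1_{\{|\beta|>r_n\}}}$ when $r_n\downarrow0$ fast enough. These sums vanish before $\tau_D$, since $X_s$ and $X_{s-}$ then lie in $D$.

(c) For $Z=M^{w,\kappa}$, the right side of (4) is $\int hw\,d\kappa$. By (F7), $-\Gamma(M^{w,\kappa})$ is the additive functional with Revuz measure $w\kappa$. Before $\zeta$, this functional equals $M^{w,\kappa}$. The claim now follows from $w(X)-w(X_0)=M^w+\Gamma(M^w)$. ∎

**Proof of (iii).** By (ii), $v=F(u)\in\mathcal F_{\rm loc}$. Choose a nest such that, on $D_k$, the function $u$ is continuous, $u=u_k\in\mathcal F_b^d$ and $v=v_k\in\mathcal F_b$, and such that $(j_u+j_v)(D_k)<\infty$. Put
$$R_k=(D_k\times E)\cup(E\times D_k),\qquad\beta=\delta v\,1_{\{|\delta u|<1\}}.$$
Since $F$ is continuous, $\beta$ is bounded on $R_k$. Hence $\beta1_{R_k}\in L^2(J)$. Also, $J(R_k\cap\{|\delta u|>\varepsilon\})<\infty$ for every $\varepsilon>0$.

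Since $\beta=0$ wherever $\delta u=0$, we can choose $\varepsilon_n\downarrow0$ with
$$\int_{R_n\cap\{|\delta u|\le\varepsilon_n\}}\beta^2\,dJ\le16^{-n}. \tag{7}$$
The functions $\beta_{k,n}=\beta1_{R_k}1_{\{|\delta u|>\varepsilon_n\}}$ are antisymmetric and belong to $L^1(J)\cap L^2(J)$. On $[0,\tau_{D_k})$, Lemma 12(a) gives
$$M^{\varepsilon_n}=M[\beta_{k,n}],\qquad A^{\varepsilon_n}=\Gamma(M[\beta_{k,n}]).$$
By (7) and (F5), the limits in (iii) exist, and on $[0,\tau_{D_k})$,
$$M^j=M[\beta1_{R_k}],\qquad A=\Gamma(M[\beta1_{R_k}]).$$

Let $\beta'=\delta v\,1_{\{|\delta u|\ge1\}}1_{D_k\times D_k}$, which lies in $L^1(J)\cap L^2(J)$. The function $\delta v_k-\beta1_{R_k}-\beta'$ is antisymmetric, lies in $L^2(J)$, and vanishes on $D_k\times D_k$. By Lemma 12(a) and (b), for $t<\tau_{D_k}$,
$$I[\delta v_k]_t=M^j_t+A_t+\sum_{s\le t}\Delta_s1_{\{|Y_s-Y_{s-}|\ge1\}}.$$
By Proposition 8 and (F6), on the same interval,
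$$M^{v_k,c}=f(u)*M^{u,c},\qquad\Gamma(M^{v_k,c})=\Gamma(f(u)*M^{u,c}).$$
Lemma 12(c) with $w=v_k$ now gives (2) on $[0,\tau_{D_k})$. The displayed identities also give the stated nature of each term. Let $k\to\infty$. ∎

**Proof of (iv).** If $F$ is locally Lipschitz, then $F(u)\in\mathcal F_{\rm loc}$, so (Q) holds. On $R_k$ we have $|\beta|\le c_k(1\wedge|\delta u|)$. We may therefore choose the nest from $u$ alone, and impose (7) with $1\wedge|\delta u|$ in place of $\beta$. The resulting sequence serves for every locally Lipschitz $F$. If $u\in\mathcal F^d$, we may also replace $R_n$ by $E\times E$.

Now let $u\in\mathcal F^d$ and $F(0)=0$. If $F$ is globally Lipschitz, then $Z=f(u)*M^{u,c}\in\mathcal M$ and $\beta\in L^2(J)$. The terms of (2) are then $Z$, $M[\beta]$, $\Gamma(Z)$, $\Gamma(M[\beta])$ and a sum with finitely many terms on bounded time intervals. They are defined on $[0,\infty)$, do not jump at $\zeta$, and are constant afterwards. Letting $t\uparrow\zeta$ in (2) gives the extension.

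For locally Lipschitz $F$, take a Lipschitz function $F_R$ equal to $F$ on $\{|z|\le R+1\}$. The terms for $F$ and $F_R$ agree before $T_R=\inf\{t:|Y_t|>R\}$. For the $\Gamma$-term, this is (F6) applied to the compact sets $D_k\cap\{|u|\le R\}$. Since $Y$ is càdlàg on $[0,\infty)$, we have $T_R\uparrow\infty$, and the extension follows. ∎

## 6. Proof of Theorem 2

It suffices to treat $u\in\mathcal F_b$. Indeed, in general we apply that case to each $u_k$, obtaining kernels $\mu^a_k$. By uniqueness of disintegration, the measures $1_{D_k}\mu_k^a$ are consistent for a.e. $a$, and they define a smooth measure $\mu^a$. All the processes involved agree on $[0,\tau_{D_k})$ with those built from $u_k$.

So let $u\in\mathcal F_b$. By (F4) we can disintegrate $\mu_u=\int\mu^a\,da$, with $\mu^a$ finite and carried by $\{u=a\}$.

**Step 1: for a.e. $a$, the measure $\mu^a$ charges no set of zero capacity.** Fix $h\in D(\mathcal L)$. By the Cauchy–Schwarz inequality, $\mu_{u,h}=\theta_h\mu_u$ for a Borel function $\theta_h\in L^1(\mu_u)$. Put
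$$\chi_a(z)=1_{\{a<z\}}-1_{\{a<0\}},\qquad\sigma^a(dx)=\int_{y\in E}\delta(\chi_a(u))\,\delta h\,J(dx,dy).$$
We have
$$\int da\int|\delta(\chi_a(u))||\delta h|\,dJ=\int|\delta u||\delta h|\,dJ<\infty.$$
So $\sigma^a$ is a finite signed measure for a.e. $a$. It is absolutely continuous with respect to $\nu_H$, and hence charges no set of zero capacity. The signed measure $\omega^a=\theta_h\mu^a+\sigma^a$ is also finite for a.e. $a$.

For $\phi\in C_c(\mathbb R)$ let $\Phi(z)=\int_0^z\phi=\int\phi(a)\chi_a(z)\,da$. Take $v=\Phi(u)$ in (5). By (F3) and Fubini's theorem,
$$\int\phi(a)\Big[\int g\,d\omega^a+\int\chi_a(u)\,d\lambda_g\Big]da=0.$$
Since $\phi$ is arbitrary and $|\chi_a|\le1$, for each $g\in\mathcal F_b$ and a.e. $a$ we obtain
$$\Big|\int g\,d\omega^a\Big|\le c_h\,\mathcal E_1(g)^{1/2}. \tag{8}$$
The space $\mathcal F\cap C_c(E)$ is separable for the norm $\|g\|_\infty+\mathcal E_1(g)^{1/2}$. So for a.e. $a$, inequality (8) holds for all $g\in\mathcal F\cap C_c(E)$ simultaneously.

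Fix such an $a$, and let $K$ be compact with zero capacity. There are $e_l\in\mathcal F\cap C_c(E)$ with $1_K\le e_l\le1$ and $\mathcal E_1(e_l)\to0$ [FOT, Lemma 2.2.7]. Given an open set $U\supset K$, choose $\psi\in\mathcal F\cap C_c(E)$ with $1_K\le\psi\le1_U$. Then $\psi\wedge e_l\to0$ weakly in $\mathcal F$, so $\int\psi\wedge e_l\,d\omega^a\to0$ by (8). It follows that
$$|\omega^a(K)|\le|\omega^a|(U\setminus K).$$
Shrinking $U$ gives $\omega^a(K)=0$. By inner regularity, $|\omega^a|$ charges no set of zero capacity. The same is therefore true of $|\theta_h|\mu^a$.

Now choose $h_n\in D(\mathcal L)$ converging to $u$ in $\mathcal F$. Then
$$\int|\theta_{h_n}-1|\,d\mu_u=|\mu_{u,h_n-u}|(E)\to0.$$
So $\bigcap_n\{\theta_{h_n}=0\}$ is $\mu_u$-null, and hence $\mu^a$-null for a.e. $a$. For such $a$, a set that is null for every $|\theta_{h_n}|\mu^a$ is $\mu^a$-null. Redefine $\mu^a=0$ on a Borel null set containing the exceptional levels. This proves (i).

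**Step 2: the occupation formula under $\mathbb P_m$.** Let $B^a$ be the PCAF with Revuz measure $\mu^a$. Define the occupation measure
$$\Theta_t(I)=\int_0^t1_I(Y_s)\,d\langle M^{u,c}\rangle_s .$$
Let $\pi$ be a probability measure with a bounded, strictly positive density with respect to $m$. The exceptional set of $B^a$ depends on $a$, so we first construct a jointly measurable version.

Let $B$ be any PCAF with finite Revuz measure $\lambda$. Let $W=\prod_{i=0}^nw_i(X_{t_i})$, where $0=t_0<\dots<t_n$ and the $w_i$ are bounded nonnegative Borel functions on $E$ with its cemetery point adjoined. Let $p_i$ be a bounded Borel $m$-density of the measure $\mathbb E_\pi[\prod_{l\le i}w_l(X_{t_l});X_{t_i}\in\cdot\,]$ on $E$. Put
$$r_i(x)=\mathbb E_x\prod_{l>i}w_l(X_{t_l-t_{i+1}}),\qquad s_i=t_{i+1}-t_i.$$
With $(P_s)$ the transition semigroup, the Markov property and the Revuz formula [FOT, Theorem 5.1.3] give
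$$\mathbb E_\pi\big[W(B_{t_{i+1}}-B_{t_i})\big]=\int_E\int_0^{s_i}P_sp_i(x)\,\mathbb E_x[r_i(X_{s_i-s})]\,ds\,\lambda(dx).$$
Any given $t$ may be included among the $t_i$. Hence $\mathbb E_\pi[WB_t]=\int k_{W,t}\,d\lambda$ for a bounded Borel function $k_{W,t}$ that does not depend on $B$.

Apply this to $B^a$ and to $\Theta_\cdot(I)$, whose Revuz measure is $\int_I\mu^a\,da$. We find that $a\mapsto\mathbb E_\pi[WB^a_t]$ is Borel and that
$$\int_I\mathbb E_\pi[WB^a_t]\,da=\mathbb E_\pi[W\Theta_t(I)]. \tag{9}$$
By the monotone class theorem, both statements hold for every bounded measurable $W$.

The space $L^1(\mathbb P_\pi)$ is separable. By Pettis's theorem and (9) with $W=1$, the map $a\mapsto B^a_t$ is Bochner integrable in this space. So there is a jointly measurable function $\ell_t(a,\omega)$ with $\ell_t(a,\cdot)=B^a_t$ $\mathbb P_\pi$-a.s. for a.e. $a$.

By (9) for rational intervals $I$, and by Fubini's theorem, the following hold $\mathbb P_\pi$-a.s.:

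* $\Theta_t(da)=\ell_t(a)\,da$ for all rational $t$;
* for a.e. $a$, the map $t\mapsto\ell_t(a)$ on $\mathbb Q_+$ is the restriction of a continuous nondecreasing function.

Put $L^{a,\varepsilon}_t=\Theta_t((a-\varepsilon,a+\varepsilon))/(2\varepsilon)$. By Lebesgue's differentiation theorem, $L^{a,\varepsilon}_t\to\ell_t(a)$ for a.e. $a$ and all rational $t$. Nondecreasing functions that converge on $\mathbb Q_+$ to a continuous function converge locally uniformly.

Call a path *good* if every $\Theta_t$ is absolutely continuous and, for a.e. $a$, the functions $L^{a,\varepsilon}$ converge locally uniformly as $\varepsilon\downarrow0$. Good paths satisfy (ii). We have shown that $\mathbb P_m$-a.e. path is good. We have also identified the limit with $B^a$, which proves (iii).

**Step 3: from $m$-a.e. to quasi-every starting point.** The set $\Lambda$ of paths that are not good is measurable. Indeed, it suffices to test rational $t$ and $\varepsilon=1/n$, and $\Theta_t$ is absolutely continuous exactly when $\int\liminf_nL_t^{a,1/n}\,da=\Theta_t(\mathbb R)$.

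Write $\vartheta_s$ for the shift, and suppose that $\vartheta_{1/n}\omega$ is good for every $n$. We have $\Theta_t=\Theta_{1/n}+\Theta_{t-1/n}\circ\vartheta_{1/n}$ for $t\ge1/n$, and $\Theta_{1/n}(\mathbb R)\to0$. So every $\Theta_t(\omega)$ is absolutely continuous. The densities of $\Theta_{1/n}$ then decrease to zero a.e., that is,
$$\lim_{n\to\infty}\lim_{\varepsilon\downarrow0} L^{a,\varepsilon}_{1/n}=0\quad\text{for a.e. }a.$$
Also, for a.e. $a$ and every $n$, the difference $L_t^{a,\varepsilon}-L_{1/n}^{a,\varepsilon}$ converges locally uniformly in $t\ge1/n$. Hence $\omega$ is good.

Put $p(x)=\mathbb P_x(\Lambda)$. The preceding paragraph and the Markov property give $p\le\sum_nP_{1/n}p$ q.e. By Step 2, $p=0$ $m$-a.e. Each $P_{1/n}p$ is quasi-continuous [FOT, Theorem 4.2.3] and vanishes $m$-a.e., so it vanishes q.e. Thus $p=0$ q.e., which proves (ii). ∎

## 7. Two examples

In both examples $X$ is Brownian motion on $\mathbb R$, so that $\mathcal F_{\rm loc}=H^1_{\rm loc}(\mathbb R)$.

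**Condition (W) fails even in simple cases.** Let $u(x)=(x,x)$ and $F(z)=\max(z_1,z_2)$. Then $F$ is not differentiable at any point of the range of $u$. For any Borel version of $\partial_1F$ and a.e. $h\in\mathbb R^2$, we have $\partial_1F(u(x)+h)=1_{\{h_1>h_2\}}$ for a.e. $x$. So (W) fails for every version. Theorem 1 applies, with $V=\mathbb R(1,1)$ and $f=(\frac12,\frac12)$.

**The hypothesis $F\in\mathcal S$ cannot be dropped.** Let $F:\mathbb R\to\mathbb R$ be continuous and locally of bounded variation, but not locally absolutely continuous. Put
$$G(z)=\int_0^z|F'|,\qquad s(z)=z+G(z),\qquad u=s^{-1}.$$
Both $u$ and $G(u(x))=x-u(x)$ are Lipschitz. So (Q) holds for $G$, and therefore also for $F$ with $f=F'$.

However, $F(u)\notin H^1_{\rm loc}$. Otherwise $F=F(u)\circ s$ would be locally absolutely continuous, because $s$ is increasing and locally absolutely continuous. Formula (2) fails as well: by Theorem 1, its right side equals $F_0(Y_t)-F_0(Y_0)$ with $F_0(z)=\int_0^zF'$, and $F-F_0$ is not constant.

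Thus, among continuous functions of locally bounded variation on $\mathbb R$, the conclusions of Theorem 1 hold for all $X$ and $u$ exactly when $F\in\mathcal S$.
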